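\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[left=3.2cm,right=3.2cm,top=2.9cm,bottom=2.9cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\YM}{\operatorname{YM}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{$L^1$ versus $C^\infty$ minimizers of the Yang--Mills energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E15, 53C07, 49K40}
\keywords{Yang--Mills connections, supercritical dimensions, local minimizers, quantitative stability.}

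\begin{document}

\begin{abstract}
We consider the Yang--Mills energy over a closed manifold of any dimension, including the supercritical dimensions $n\ge5$. We prove that a smooth connection which is a local minimizer in the smooth topology minimizes among all finite energy connections in an $L^1$-neighborhood. No nondegeneracy is assumed. We also obtain a stability estimate, quadratic in the strictly stable case, and a minimax property of unstable solutions.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent
Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$, let $G\subset SO(N)$ be a compact connected semisimple Lie group, and let $P\to M$ be a principal $G$-bundle. We are concerned with the Yang--Mills equation
\begin{equation}\label{ym}
d_A^*F_A=0,
\end{equation}
whose solutions are the critical points of the energy
\[
\YM(A):=\int_M|F_A|^2 .
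\]
Here $A$ is a connection on $P$, $F_A$ is its curvature, and matrices carry the Frobenius norm. The problem is {\em subcritical} for $n\le3$, {\em critical} for $n=4$, and {\em supercritical} for $n\ge5$. The last range is the one relevant to Hermitian Yang--Mills connections in complex dimension at least three, and to $G_2$- and $Spin(7)$-instantons, see \cite{T}.
\vskip2pt
\noindent
We work in a large class of competitors. Fix a smooth connection $A_0$, with covariant differential $d_0$ and curvature $F_0$. If $a$ is a $1$-form of class $L^2$ with values in $\ad P$, the curvature of $A=A_0+a$ is the distribution
\[
F_A=F_0+d_0a+a\wedge a,
\]
and we set
\[
\cA:=\{A_0+a:\ a\in L^2,\ F_{A_0+a}\in L^2\}.
\]
This class contains all connections in $W^{1,2}\cap L^4$, as well as connections with topological singularities (see Remark \ref{example}). Let $\cG$ be the group of gauge transformations of class $W^{1,2}$. It acts on $\cA$, preserving the energy, by
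\[
A^g:=A_0+g^{-1}d_0g+g^{-1}ag .
\]
If $A_0$ solves \eqref{ym}, its stability is usually understood, as in Bourguignon \& Lawson \cite{BL}, through the quadratic form
\[
Q(a):=\|d_0a\|_2^2+2\langle F_0,a\wedge a\rangle .
\]
We call $A_0$ {\em strictly stable} if $Q(a)>0$ for all smooth $a\ne0$ with $d_0^*a=0$. It is then natural to ask in how large a neighborhood $A_0$ really minimizes the energy.
\vskip2pt
\noindent
For other functionals this question has well known answers. Brezis \& Nirenberg \cite{BN} showed that, for semilinear energies of at most critical growth, minimality in a $C^1$-neighborhood implies minimality in an $H^1$-neighborhood. White \cite{W} showed that a strictly stable minimal submanifold minimizes area among homologous currents in a tubular neighborhood, and that a nondegenerate unstable one solves a minimax problem there. Quadratic estimates in $L^1$- and flat neighborhoods are due to Acerbi, Fusco \& Morini \cite{AFM} and Inauen \& Marchese \cite{IM}.
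\vskip2pt
\noindent
For the Yang--Mills energy, the standard argument puts $A$ in Coulomb gauge and treats the cubic and quartic terms as errors. This needs $A-A_0$ to be small in a norm of at least critical strength, such as $W^{1,n/2}$. Uhlenbeck's gauge theorem \cite{U} and the \L ojasiewicz--Simon inequalities of Feehan \& Maridakis \cite{FM} are set in such spaces, and the gauges of Meyer \& Rivi\`ere \cite{MR} and Tao \& Tian \cite{TT} require smallness in a scale invariant Morrey norm. See also \cite[Proposition 3.4]{J} for a recent minimality result in $H^s$, $s>n/2+1$, for higher order Yang--Mills energies. When $n\ge5$, a perturbation can be large in all these norms at an arbitrarily small cost in energy. To our knowledge, local minimality in these dimensions has remained open even for strictly stable connections and in the energy topology $W^{1,2}\cap L^4$.
\vskip2pt
\noindent
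Our main result answers the question in every dimension, in a much weaker topology, and for possibly degenerate minimizers:

\begin{thm}\label{main}
For a smooth connection $A_0$ on $P$, the following are equivalent:
\vskip2pt
\noindent
\ $(i)$\ \ there are $\ell\in\mathbb N$ and $\rho>0$ such that $\YM(A)\ge\YM(A_0)$ for every smooth $A$ with $\|A-A_0\|_{C^\ell}\le\rho$;
\vskip2pt
\noindent
\ $(ii)$\ there is $\eps>0$ such that $\YM(A)\ge\YM(A_0)$ for every $A\in\cA$ with $\|A-A_0\|_{1}\le\eps$.
\end{thm}

\noindent
The proof also gives a quantitative statement.

\begin{thm}\label{quant}
Let $A_0$ satisfy $(i)$. There are $\eps,C>0$, $q>2$ and $\gamma\ge2$ with the following property. If $A\in\cA$, $\|A-A_0\|_1\le\eps$ and $\delta:=\YM(A)-\YM(A_0)\le1$, then $\delta\ge0$ and
\begin{equation}\label{stab}
\|F_{A^g}-F_{A'}\|_2+\|A^g-A'\|_q\le C\delta^{1/\gamma}
\end{equation}
for some $g\in\cG$ and some smooth solution $A'$ of \eqref{ym} with $\YM(A')=\YM(A_0)$.

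Every strictly stable smooth solution $A_0$ of \eqref{ym} satisfies $(i)$, and in this case \eqref{stab} holds with $A'=A_0$ and with the optimal exponent $\gamma=2$.
\end{thm}

\noindent
The main tool is Theorem \ref{apriori}, an estimate for the gauge which minimizes the $L^2$-distance from a reference connection. The estimate gains integrability, is {\em linear} in the difference of the curvatures, and requires no smallness. Such minimizing gauges go back to Dell'Antonio \& Zwanziger \cite{DZ}. In dimension four, global gauges without smallness assumptions were constructed by Petrache \& Rivi\`ere \cite{PR} and by Wang \cite{Wa}, the latter through the regularity theory of harmonic maps. We obtain our estimate by combining an averaged radial gauge with the method used by Hardt, Kinderlehrer \& Lin \cite{HKL} to prove higher integrability for energy minimizing maps. Degenerate minimizers are then handled by a Lyapunov--Schmidt reduction and the \L ojasiewicz inequality, as in \cite{S,CES}.
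\vskip2pt
\noindent
Section \ref{prel} collects notation and auxiliary results, and Section \ref{bounds} contains the gauge estimate. Theorems \ref{main} and \ref{quant} are proved in Section \ref{proofs}. Section \ref{appl} treats instantons, evolution problems, and the analogue of White's minimax theorem. Some remaining questions are listed in Section \ref{final}.

\section{Preliminary results}\label{prel}

\noindent
We write $\|\cdot\|_p$ for the norm of $L^p(M)$ and $\langle\cdot,\cdot\rangle$ for the $L^2$-product. By $D_r$ we denote a Euclidean ball of radius $r$, and balls occurring in the same formula are concentric. The mean value of $u$ on $D_r$ is $(u)_r$. We fix finitely many charts of $M$, defined on a neighborhood of the closed unit ball and trivializing $P$, such that the images of the ball of radius $1/2$ cover $M$. A {\em coordinate ball} is a ball contained in the unit ball of one of these charts. Constants $c,C>0$ may change from line to line.
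\vskip2pt
\noindent
Gauge transformations and sections of $\ad P$ are regarded as sections of $\End E$, where $E=P\times_G\R^N$. If $B$ is a connection of class $C^2$ and $A\in\cA$, we systematically write
\begin{equation}\label{bf}
b:=A-B,\qquad f:=F_A-F_B=d_Bb+b\wedge b,\qquad b^g:=A^g-B .
\end{equation}
Thus
\begin{equation}\label{dg}
d_Bg=g\,b^g-b\,g,
\end{equation}
and expanding $\|F_B+f\|_2^2$ gives the identity
\begin{equation}\label{exp}
\YM(A)=\YM(B)+2\langle d_B^*F_B,b\rangle+\|f\|_2^2+2\langle F_B,b\wedge b\rangle .
\end{equation}
We shall never expand $\|f\|_2^2$ further. Since $|A^g-(A')^g|=|A-A'|$ pointwise,
\[
\dist(A,A'):=\inf_{g\in\cG}\|A^g-A'\|_2
\]
is a pseudometric. We say that $A$ is {\em in minimal gauge} relative to $B$ if $\|A-B\|_2=\dist(A,B)$.

\begin{lem}\label{mingauge}
Let $A\in\cA$ and let $B$ be of class $C^2$. For all $g\in\cG$ we have $F_{A^g}=g^{-1}F_Ag$. For some $g\in\cG$ the connection $A^g$ is in minimal gauge relative to $B$, and then $d_B^*b^g=0$.
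\end{lem}
\begin{proof}
In a chart, $A\in L^2$, $dA=F_A-A\wedge A\in L^1$, and $g,g^{-1}\in W^{1,2}\cap L^\infty$. Mollifying each factor, we see that the Leibniz rule applies to $g^{-1}dg$ and $g^{-1}Ag$. Hence the usual computation of $F_{A^g}$ is valid.

By \eqref{dg}, a minimizing sequence for $\|b^g\|_2=\|d_Bg+bg\|_2$ is bounded in $W^{1,2}$. A subsequence converges weakly and a.e., and its limit is a minimizer. Finally, if $A$ itself is in minimal gauge and $\psi$ is a smooth section of $\ad P$, differentiation along $g=\exp(t\psi)$ gives $0=\langle b,d_B\psi+[b,\psi]\rangle=\langle b,d_B\psi\rangle$.
\end{proof}

\noindent
Let $\pi:K\to G$ be the universal covering. As $G$ is semisimple, $K$ is compact, and we embed it smoothly in some $\R^L$. We need two known facts on Sobolev maps. The first is \cite[Theorem 1]{BC}, and the second is contained in \cite[Lemma 6.1 and proof of Theorem 6.2]{HL}.

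\begin{thm}\label{maps}
$(a)$ Every $h\in W^{1,2}(D_r;G)$ can be written as $h=\pi\circ\tilde h$ with $\tilde h\in W^{1,2}(D_r;K)$ and $|d\tilde h|\le C|dh|$ a.e.

\noindent
$(b)$ Let $\Omega\subset\R^n$ be a bounded Lipschitz domain. Let $w\in W^{1,2}(\Omega;\R^L)$ take values in the convex hull of $K$, and let its trace take values in $K$. Then there is $v\in W^{1,2}(\Omega;K)$ with the same trace and with $\int_\Omega|dv|^2\le C\int_\Omega|dw|^2$.

\noindent
The constants do not depend on the domains or on the maps.
\end{thm}

\noindent
We also recall the iteration lemma and Gehring's lemma, see \cite[Lemma 6.1, Theorem 6.6]{G}.

\begin{lem}\label{gehring}
Let $0<\theta<1$.

\noindent
$(a)$ If $Z\ge0$ is bounded, $\alpha,\beta\ge0$, and $Z(\sigma)\le\theta Z(\tau)+\alpha(\tau-\sigma)^{-2}+\beta$ whenever $r/2\le\sigma<\tau\le r$, then $Z(r/2)\le C(\theta)(\alpha r^{-2}+\beta)$.

\noindent
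$(b)$ Let $u\in L^1(D_1)$ and $I\in L^{m_0}(D_1)$, $m_0>1$, be nonnegative. Suppose that
\[
(u)_{r/2}\le C_0\big((u^\theta)_r^{1/\theta}+(I)_r\big)
\]
on every ball of radius $r$ contained in $D_1$. Then there are $m\in(1,m_0]$ and $C$, depending only on $n,\theta,m_0,C_0$, such that
$\|u\|_{L^m(D_{1/2})}\le C(\|u\|_{L^1(D_1)}+\|I\|_{L^{m_0}(D_1)})$.
\end{lem}

\noindent
Set $S:=\{a\in L^2(T^*M\otimes\ad P):\ d_0^*a=0\}$. For $1<p<\infty$, a $1$-form $a$ belongs to $W^{1,p}$ as soon as the right hand side of the elliptic estimate
\begin{equation}\label{ell}
\|a\|_{W^{1,p}}\le C\big(\|d_0a\|_p+\|d_0^*a\|_p+\|a\|_p\big)
\end{equation}
is finite. If $A_0$ solves \eqref{ym}, the symmetric operator $J$ associated with $Q$ vanishes on the range of $d_0$, by gauge invariance, and $J+d_0d_0^*$ is of Laplace type. Hence $S$ has an orthonormal basis of smooth eigenforms of $J$, with eigenvalues tending to $+\infty$. We denote by $V$ the finite dimensional span of those with eigenvalue $\le0$, by $|\cdot|$ the $L^2$-norm on $V$, and by $\Pi$ the orthogonal projection onto $V$. We call $A_0$ {\em nondegenerate} if $0$ is not an eigenvalue, and {\em irreducible} if every parallel gauge transformation lies in the center of $G$.
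\vskip2pt
\noindent
The next lemma replaces the slice theorem.

\begin{lem}\label{slice}
Let $A_0$ be a smooth solution of \eqref{ym}.

\noindent
$(a)$ If $a\in S$ and $\|a\|_\infty$ is small enough, then $\dist(A_0+a,A_0)\ge\frac12\|a\|_2$.

\noindent
$(b)$ Let $A_0$ be irreducible. For every $\eta>0$ there is $t_0>0$ such that, whenever $(A_0+a)^g=A_0+b$ and $t:=\|a\|_2+\|b\|_2\le t_0$, we have $|\Pi(a-b)|\le\eta t$.
\end{lem}
\begin{proof}
Let $(A_0+a)^g=A_0+b$ and $t=\|a\|_2+\|b\|_2$. Since $d_0g=gb-ag$, we have $\|d_0g\|_2\le t$. The Poincar\'e inequality gives a parallel section $s$ of $\End E$ with $\|g-s\|_2\le Ct$. The singular values of $s$ are constant, so they differ from $1$ by at most $Ct$. If $\zeta$ is a bounded $\End E$-valued $1$-form with $d_0^*\zeta=0$, then $\langle gb-ag,\zeta\rangle=0$, and therefore
\begin{equation}\label{test}
|\langle sb-as,\zeta\rangle|\le Ct^2\|\zeta\|_\infty .
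\end{equation}

To prove $(a)$, take $A_0+b$ in minimal gauge, so that $t\le2\|a\|_2$, and choose $\zeta=as$. We get
\[
\|as\|_2^2\le\|sb\|_2\|as\|_2+C\|a\|_2^2\|a\|_\infty,
\]
which gives $\|b\|_2\ge\frac12\|a\|_2$ for small $\|a\|_\infty$.

To prove $(b)$, note that by Rellich's theorem the $L^2$-distance of $g$ from the parallel gauge transformations tends to $0$ with $t$, uniformly in $g$. So there is a central $z\in G$ with $\|s-z\|_2=o(1)$. As $s-z$ is parallel, also $\|s-z\|_\infty=o(1)$. Choosing $\zeta=zv$ in \eqref{test}, with $v\in V$ and $|v|=1$, we obtain $|\langle b-a,v\rangle|\le o(1)\,t$.
\end{proof}

\section{A priori bounds}\label{bounds}

\noindent
Throughout this section $A_0$ is any smooth connection, and $B$ is a $C^2$ connection with
\begin{equation}\label{B}
\|B-A_0\|_{C^1}\le1 .
\end{equation}
We use the notation \eqref{bf}. Constants depend only on $M$, $G$, $P$ and $A_0$. We begin with a local gauge in which $b$ is small compared with $f$ and with the original $b$.

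\begin{lem}\label{radial}
Let $A\in\cA$ and let $D=D_r$ be a coordinate ball. There is $h\in W^{1,2}(D;G)$ such that
\[
\int_D\big(|b^h|^2+|h-1|^2\big)\le Cr^2\int_D\big(|f|^2+|b|^2\big).
\]
\end{lem}
\begin{proof}
For $x,y\in D$ and $u\ge0$ we set $x_t=y+t(x-y)$ and $T_yu(x)=\int_0^1u(x_t)\,dt$. For $p\ge1$ we have
\begin{equation}\label{avg}
\frac1{|D|}\int_D\int_D(T_yu(x))^p\,dx\,dy\le2^n\int_Du^p .
\end{equation}
This follows from Jensen's inequality, integrating first in $x$ if $t\ge1/2$ and first in $y$ if $t<1/2$.

Assume first that $b$ is smooth on $\overline D$, and fix $y\in D$. Let $U_A:D\to G$ be the radial gauge of $A$ centered at $y$, defined by $U_A(y)=1$ and $(dU_A+AU_A)(x-y)=0$. The form $A^{U_A}$ has no radial component, so
\begin{equation}\label{rad}
A^{U_A}(x)=\int_0^1t\,\big(U_A^{-1}F_AU_A\big)(x_t)(x-y,\cdot)\,dt .
\end{equation}
Define $U_B$ in the same way and put $h=U_AU_B^{-1}$. Along the segment $x_t$, the derivative of $U_B^{-1}U_A$ is $-U_B^{-1}b(x-y)U_A$. Since $|h-1|=|U_B^{-1}U_A-1|$, it follows that
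\[
|h(x_t)-1|\le2r\,T_y|b|(x),\qquad 0\le t\le1 .
\]
Moreover $|b^h|=|A^{U_A}-B^{U_B}|$, and
\[
|U_A^{-1}F_AU_A-U_B^{-1}F_BU_B|=|h^{-1}F_Ah-F_B|\le|f|+C|h-1| .
\]
Subtracting from \eqref{rad} the same formula for $B$, we conclude that
\begin{equation}\label{point}
|b^h|+|h-1|\le Cr\,T_y(|f|+|b|)\quad\text{in }D .
\end{equation}

In general $b\in L^2$ and $db\in L^1$. By dilation and mollification we find smooth $b_j$ on $\overline D$ with $b_j\to b$ in $L^2$ and $db_j\to db$ in $L^1$. Then $f_j:=d_Bb_j+b_j\wedge b_j\to f$ in $L^1$. Put $u_j=|f_j|+|b_j|$ and $u=|f|+|b|$. By \eqref{avg} with $p=1$ and $p=2$, after passing to a subsequence we can choose $y$ such that
\[
T_yu_j\to T_yu\ \text{ in }L^1(D),\qquad\int_D(T_yu)^2\le2^{n+1}\int_Du^2 .
\]
Let $h_j$ be the gauges constructed above for $b_j$ and this $y$. By \eqref{dg} and \eqref{point}, the sequence $(dh_j)$ is equi-integrable. So a subsequence of $(h_j)$ converges a.e.\ and weakly in $W^{1,1}$ to a $G$-valued map $h$, and $b_j^{h_j}\rightharpoonup b^h$ weakly in $L^1$. Hence \eqref{point} holds a.e.\ for $h$. This gives the estimate, and \eqref{dg} shows that $dh\in L^2$.
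\end{proof}

\noindent
Comparison with this local gauge yields a reverse H\"older inequality for the minimal one.

\begin{lem}\label{cacc}
Let $A\in\cA$ be in minimal gauge relative to $B$, and let $\theta=n/(n+2)$. On every coordinate ball $D_r$,
\[
(|b|^2)_{r/2}\le C\min\big\{r^{-2},\,(|b|^{2\theta})_r^{1/\theta}\big\}+Cr^2\,(|f|^2+|b|^2)_r .
\]
\end{lem}
\begin{proof}
Let $h$ be given by Lemma \ref{radial}, let $\tilde h$ be a lift as in Theorem \ref{maps}$(a)$, and put $e=|b^h|+|h-1|$. In the chart $d_Bh=dh+[B,h-1]$, so \eqref{dg} gives
\begin{equation}\label{dh}
|d\tilde h|\le C(|b|+e).
\end{equation}
Let $\tilde z\in K$ be a point nearest to the mean value $(\tilde h)_r\in\R^L$, and set
\[
z=\pi(\tilde z),\qquad H=\int_{D_r}|\tilde h-\tilde z|^2 .
\]
We have $|\tilde h-\tilde z|\le2|\tilde h-(\tilde h)_r|$. The compactness of $K$, the Sobolev--Poincar\'e inequality and \eqref{dh} therefore imply
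\begin{equation}\label{H}
r^{-n-2}H\le C\min\big\{r^{-2},\,(|b|^{2\theta})_r^{1/\theta}\big\}+C(e^2)_r .
\end{equation}
Also, from $|z-1|\le C|\tilde z-\tilde h|+|h-1|$ we get
\begin{equation}\label{z}
|D_r|\,|z-1|^2\le CH+C\int_{D_r}e^2 .
\end{equation}

Fix $r/2\le\sigma<\tau\le r$ and let $\Omega=D_\tau\setminus\overline D_\sigma$. Take a cutoff $0\le\chi\le1$ equal to $1$ on $D_\sigma$ and to $0$ outside $D_\tau$, with $|d\chi|\le2/(\tau-\sigma)$. We apply Theorem \ref{maps}$(b)$ to $w=\tilde z+\chi(\tilde h-\tilde z)$. It gives $v\in W^{1,2}(\Omega;K)$, equal to $\tilde h$ on $\partial D_\sigma$ and to $\tilde z$ on $\partial D_\tau$, with
\begin{equation}\label{dv}
\int_\Omega|dv|^2\le C\int_\Omega(|b|^2+e^2)+\frac{CH}{(\tau-\sigma)^2}.
\end{equation}
Define $g\in\cG$ by
\[
g=\begin{cases}
hz^{-1}&\text{in }D_\sigma\\
\pi(v)z^{-1}&\text{in }\Omega\\
1&\text{in }M\setminus D_\tau .
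\end{cases}
\]
In $D_\sigma$ we have $b^g=zb^hz^{-1}+z[B,z^{-1}]$, hence $|b^g|\le e+C|z-1|$. In $\Omega$ we have $|b^g|\le|b|+C|dv|+C|g-1|$. Since $g=1$ on $\partial D_\tau$, integration along rays gives $\int_\Omega|g-1|^2\le C\int_\Omega|dv|^2$.

As $b^g=b$ outside $D_\tau$, minimality yields $\int_{D_\tau}|b|^2\le C\int_{D_\tau}|b^g|^2$, where $C$ accounts for the passage to the Euclidean metric. By \eqref{z} and \eqref{dv} we obtain
\[
\int_{D_\sigma}|b|^2\le C_1\int_{D_\tau\setminus D_\sigma}|b|^2+\frac{CH}{(\tau-\sigma)^2}+C\int_{D_r}e^2 .
\]
We add $C_1\int_{D_\sigma}|b|^2$ to both sides, divide by $1+C_1$, and apply Lemma \ref{gehring}$(a)$. The result is
\[
\int_{D_{r/2}}|b|^2\le Cr^{-2}H+C\int_{D_r}e^2 .
\]
Now the assertion follows from \eqref{H} and Lemma \ref{radial}.
\end{proof}

\begin{thm}\label{apriori}
There are $q>2$ and $C>0$ such that, for every $B$ satisfying \eqref{B} and every $A\in\cA$ in minimal gauge relative to $B$,
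\begin{align}
\|A-B\|_2&\le C\big(1+\|F_A-F_B\|_2\big),\label{ap1}\\
\|A-B\|_q&\le C\big(\|A-B\|_2+\|F_A-F_B\|_2\big).\label{ap2}
\end{align}
\end{thm}
\begin{proof}
For $r\le1/2$, cover $M$ by balls $D_{r/2}$ whose doubles are coordinate balls with overlap bounded independently of $r$. The first bound of Lemma \ref{cacc} gives
\[
\|b\|_2^2\le Cr^{-2}+Cr^2\big(\|f\|_2^2+\|b\|_2^2\big).
\]
Fixing $r$ small, we get \eqref{ap1}.

For \eqref{ap2} we work in one chart and set
\[
I(x)=\int_{D_1}\frac{|f(y)|^2+|b(y)|^2}{|x-y|^{n-1}}\,dy .
\]
Fix $1<m_0<n/(n-1)$. By Young's inequality, $\|I\|_{L^{m_0}(D_1)}\le C(\|f\|_2^2+\|b\|_2^2)$. At every point of a ball of radius $r$ contained in $D_1$ we have $I\ge cr\,(|f|^2+|b|^2)_r$. Since $r\le1$, the second bound of Lemma \ref{cacc} implies
\[
(|b|^2)_{r/2}\le C(|b|^{2\theta})_r^{1/\theta}+C(I)_r .
\]
Lemma \ref{gehring}$(b)$ with $u=|b|^2$, applied in each chart, gives \eqref{ap2} with $q=2m$.
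\end{proof}

\noindent
From now on $q$ is this exponent, and $p\in(1,2)$ is defined by $1/p=1/2+1/q$. By Rellich's theorem and interpolation, {\em a sequence bounded in $W^{1,p}\cap L^q$ is precompact in $L^2$}.

\begin{cor}\label{compact}
Let $(A_j)$ be a sequence in $\cA$ with bounded energy.

\noindent
$(a)$ If each $A_j$ is in minimal gauge relative to $A_0$, then $(A_j-A_0)$ is precompact in $L^2$.

\noindent
$(b)$ If $\|A_j-A_0\|_1\to0$, then $\dist(A_j,A_0)\to0$.
\end{cor}
\begin{proof}
In case $(a)$, the forms $b_j=A_j-A_0$ are bounded in $L^q$ by Theorem \ref{apriori}. Moreover $d_0^*b_j=0$, and $d_0b_j=F_{A_j}-F_0-b_j\wedge b_j$ is bounded in $L^p$. By \eqref{ell}, $(b_j)$ is bounded in $W^{1,p}$.

In case $(b)$, let $a_j=A_j-A_0$ and let $A_j^{g_j}=A_0+b_j$ be in minimal gauge. By $(a)$, any subsequence has a further subsequence along which $b_j\to b$ in $L^2$. Since $d_0g_j=g_jb_j-a_jg_j$ is bounded in $L^1$, we may also assume $g_j\to g$ a.e. In the limit $d_0g=gb$. Hence $g\in\cG$ and $A_0^g=A_0+b$, so that
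\[
\dist(A_j,A_0)\le\|A_j^{g_j}-A_0^g\|_2=\|b_j-b\|_2\to0 .\qedhere
\]
\end{proof}

\begin{rem}\label{example}
The $L^q$-norm in \eqref{ap2} and \eqref{stab} cannot be replaced by the $W^{1,2}$-norm. Let $M=S^5$, $G=SU(2)$, and let $A_0$ be the trivial connection, which is strictly stable. Write the points of $\R^5$ as $(y,t)$, with $y$ a quaternion, and put $\omega=u^{-1}du$, where $u=y/|y|$. Let $\chi$ be compactly supported, smooth away from the points $(0,\pm1)$, and homogeneous of degree zero near each of them. We require $\chi=1$ near $\{y=0,\,|t|<1\}$ and $\chi=0$ near $\{y=0,\,|t|>1\}$. Then $A=\chi\omega\in L^2$ has curvature
\[
F_A=d\chi\wedge\omega+(\chi^2-\chi)\,\omega\wedge\omega .
\]
This form is smooth except for two singularities of homogeneity $-2$, so it lies in $L^2$. On small spheres around $(0,1)$, the integral of
\[
\tr(F_A\wedge F_A)=2(\chi^2-\chi)\,d\chi\wedge\tr(\omega^3)
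\]
equals $\pm\frac13\int_{S^3}\tr(\omega^3)\ne0$. If some $A^g$ belonged to $W^{1,2}$, its restriction to almost every such sphere would lie in $W^{1,2}(S^4)\subset L^4(S^4)$, and this gauge invariant integral would vanish by approximation. Thus no $A^g$ belongs to $W^{1,2}$. On the other hand, rescaling $A$ into a coordinate ball of radius $r$ makes its energy $O(r)$ and its $L^2$-norm $O(r^{3/2})$.
\end{rem}

\section{Proof of Theorems \ref{main} and \ref{quant}}\label{proofs}

\noindent
We first show that the last two terms of \eqref{exp} are coercive up to finitely many directions. No stability is assumed here, and $f$ need not be small.

\begin{lem}\label{coerc}
Let $A_0$ be a smooth solution of \eqref{ym}. There are $\eps_0,c_0,C_0>0$ with the following property. If $B$ is of class $C^2$, $A\in\cA$ is in minimal gauge relative to $B$, and $\|B-A_0\|_{C^1}+\|b\|_2\le\eps_0$, then
\[
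\|f\|_2^2+2\langle F_B,b\wedge b\rangle\ge c_0\big(\|f\|_2^2+\|b\|_2^2\big)-C_0|\Pi b|^2 .
\]
\end{lem}
\begin{proof}
If not, there are $B_j\to A_0$ in $C^1$ and $A_j=B_j+b_j$ in minimal gauge relative to $B_j$, with $\|b_j\|_2\to0$ and
\begin{equation}\label{contra}
\|f_j\|_2^2+2\langle F_{B_j},b_j\wedge b_j\rangle+j|\Pi b_j|^2<\frac{t_j^2}{j},\qquad t_j^2:=\|f_j\|_2^2+\|b_j\|_2^2 .
\end{equation}
In particular $t_j>0$. By \eqref{ap2}, the forms $\beta_j=b_j/t_j$ are bounded in $L^q$. They satisfy
\begin{equation}\label{system}
d_{B_j}\beta_j=\frac{f_j}{t_j}-b_j\wedge\beta_j,\qquad d_{B_j}^*\beta_j=0,
\end{equation}
and $\|b_j\wedge\beta_j\|_p\le C\|b_j\|_2\|\beta_j\|_q\to0$. By \eqref{ell}, $(\beta_j)$ is bounded in $W^{1,p}$. Up to a subsequence, $\beta_j\to\beta$ strongly in $L^2$ and $f_j/t_j$ converges weakly in $L^2$. By \eqref{system}, the weak limit is $d_0\beta$, and $d_0^*\beta=0$. Thus $\beta\in S\cap W^{1,2}$.

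Divide \eqref{contra} by $t_j^2$. Then $j|\Pi\beta_j|^2$ is bounded, so $\Pi\beta=0$, and lower semicontinuity gives $Q(\beta)\le0$. By the definition of $V$, this forces $\beta=0$. Using \eqref{contra} once more, we find $\|f_j\|_2/t_j\to0$. Since also $\|b_j\|_2/t_j\to0$, this contradicts the definition of $t_j$.
\end{proof}

\noindent
It is clear that $(ii)$ implies $(i)$ in Theorem \ref{main}, and the converse is contained in Theorem \ref{quant}. So it remains to prove the latter. By Corollary \ref{compact}$(b)$, it suffices to consider $A\in\cA$ with $\delta\le1$ for which
\[
d:=\dist(A,A_0)
\]
is smaller than a constant of our choice.
\vskip4pt
\noindent
{\bf The strictly stable case.} Here $V=\{0\}$. Put $A$ in minimal gauge relative to $B=A_0$. By \eqref{exp}, Lemma \ref{coerc} and \eqref{ap2},
\[
\delta\ge c_0\big(\|f\|_2^2+\|b\|_2^2\big)\ge c\big(\|f\|_2^2+\|b\|_q^2\big).
\]
This proves $(i)$, and \eqref{stab} with $A'=A_0$ and $\gamma=2$. If $a\in S$ is smooth and nonzero, then for $A=A_0+ta$ with $t$ small we have $\delta=O(t^2)$, while $d\ge c|t|$ by Lemma \ref{slice}$(a)$. Hence $\gamma$ cannot be lowered.
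\vskip4pt
\noindent
{\bf The general case.} Assume $(i)$. Then $A_0$ solves \eqref{ym} and $Q\ge0$, so $V$ is the kernel of $J$ in $S$. We proceed in three steps.
\vskip2pt
\noindent
$\bullet$ {\em The reduced energy.} Fix an integer $k>\ell+n/2+2$, and let $\Pi_S$ be the $L^2$-projection onto $S$, which is bounded on each $H^j$. The map
\[
a\mapsto\Pi_S\,d_{A_0+a}^*F_{A_0+a}
\]
is a continuous polynomial from $S\cap H^k$ to $S\cap H^{k-2}$. Its differential at $0$ is $J$, which is an isomorphism between the orthogonal complements of $V$ in these spaces. The analytic implicit function theorem gives, for $\xi$ in a closed ball $\{|\xi|\le\rho_0\}\subset V$, connections
\[
A_\xi=A_0+a_\xi,\qquad a_\xi=\xi+\eta(\xi),
\]
with the following properties. The map $\eta$ is analytic with values in $S\cap V^\perp\cap H^k$, it satisfies $\eta(0)=0$ and $D\eta(0)=0$, and
\[
\kappa_\xi:=\Pi_SW_\xi\in V,\qquad\text{where }W_\xi:=d_{A_\xi}^*F_{A_\xi}.
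\]
Each $A_\xi$ is of class $C^2$. The function $\varphi(\xi)=\YM(A_\xi)-\YM(A_0)$ is analytic, and for $v\in V$
\[
D\varphi(\xi)v=2\langle W_\xi,v+D\eta(\xi)v\rangle=2\langle\kappa_\xi,v\rangle .
\]
By $(i)$ and the density of smooth forms in $H^k$, we have $\varphi\ge0$ if $\rho_0$ is small. Evaluating $\varphi$ at $\xi-\nabla\varphi(\xi)/\Lambda$, where $\Lambda>0$ bounds its Hessian, we obtain for small $\xi$
\begin{equation}\label{grad}
|\kappa_\xi|^2\le C\varphi(\xi).
\end{equation}
Next write $W_\xi=\kappa_\xi+d_0\psi$, with $\|\psi\|_2\le C\|d_0\psi\|_2$. Gauge invariance gives $\langle W_\xi,d_{A_\xi}\psi\rangle=0$, whence
\[
\|d_0\psi\|_2^2=\langle W_\xi,d_0\psi\rangle=-\langle W_\xi,[a_\xi,\psi]\rangle\le C|\xi|\,\|W_\xi\|_2\|d_0\psi\|_2 .
\]
Therefore, for small $\xi$,
\begin{equation}\label{W}
\|W_\xi-\kappa_\xi\|_2\le C|\xi|\,|\kappa_\xi| .
\end{equation}
\vskip2pt
\noindent
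$\bullet$ {\em Choice of the reference connection.} Let $\xi$ minimize the continuous function $\dist(A,A_\xi)$ over $\{|\xi|\le\rho_0\}$. Put $A$ in minimal gauge relative to $B=A_\xi$, and use the notation \eqref{bf}. Then $\|b\|_2\le d$. If $\rho_0$ was chosen small, Lemma \ref{slice}$(a)$ gives
\[
|\xi|\le\|a_\xi\|_2\le2\dist(A_\xi,A_0)\le4d .
\]
So, for small $d$, the point $\xi$ is interior. It also minimizes $\xi'\mapsto\|A-A_{\xi'}\|_2^2$, hence $\langle b,v+D\eta(\xi)v\rangle=0$ for all $v\in V$. It follows that
\begin{equation}\label{Pib}
|\Pi b|\le C|\xi|\,\|b\|_2\le Cd\,\|b\|_2 .
\end{equation}
From \eqref{grad}, \eqref{W} and \eqref{Pib} we deduce
\begin{equation}\label{first}
|\langle W_\xi,b\rangle|\le|\kappa_\xi|\,|\Pi b|+\|W_\xi-\kappa_\xi\|_2\|b\|_2\le Cd\,\big(\varphi(\xi)+\|b\|_2^2\big).
\end{equation}
\vskip2pt
\noindent
$\bullet$ {\em Conclusion.} We insert Lemma \ref{coerc}, \eqref{Pib} and \eqref{first} into \eqref{exp}:
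\[
\delta\ge\varphi(\xi)+c_0\big(\|f\|_2^2+\|b\|_2^2\big)-Cd\,\big(\varphi(\xi)+\|b\|_2^2\big).
\]
For small $d$, this and \eqref{ap2} give
\begin{equation}\label{key}
\delta\ge\tfrac12\varphi(\xi)+c\big(\|F_A-F_{A_\xi}\|_2^2+\|A-A_\xi\|_q^2\big)\ge0 .
\end{equation}
Let $\xi'$ be a zero of $\varphi$ nearest to $\xi$. Since $\varphi(0)=0$, we have $|\xi'|\le2|\xi|$. By \eqref{grad} and \eqref{W}, the connection $A':=A_{\xi'}$ solves \eqref{ym}. It has the same energy as $A_0$, and it is smooth by elliptic regularity, because $d_0^*a_{\xi'}=0$. The \L ojasiewicz inequality \cite{L} states that, near a zero, the modulus of a real analytic function is bounded below by a constant times a power of the distance from its zero set. So there is $\gamma\ge2$, depending only on $\varphi$, such that
\[
\|A_\xi-A'\|_{C^1}\le C|\xi-\xi'|\le C\varphi(\xi)^{1/\gamma}.
\]
Together with \eqref{key} and $\delta\le1$, this proves \eqref{stab}.\qed

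\begin{rem}
The exponent $\gamma$ comes entirely from the finite dimensional function $\varphi$. In particular, $\gamma=2$ also in the Morse--Bott case $\varphi\equiv0$.
\end{rem}

\section{Applications}\label{appl}

\noindent
Our first application concerns approximate instantons. Suppose that $M$ is a K\"ahler manifold of complex dimension $m\ge2$, or carries a torsion-free $G_2$- or $Spin(7)$-structure. Denote by $F^+$ the component of a $2$-form $F$ orthogonal to $\mathfrak{su}(m)$, $\mathfrak g_2$ or $\mathfrak{spin}(7)$, respectively. An {\em instanton} is a connection with $F_A^+=0$. We call an instanton $A_0$ {\em rigid} if the system $(d_0a)^+=0$, $d_0^*a=0$ has only the trivial solution.

\begin{thm}\label{inst}
Let $A_0$ be a smooth instanton on $P$. There are $\eps,C>0$ and $\alpha\in(0,1]$ such that, for every smooth connection $A$ on $P$ with $\|A-A_0\|_1+\|F_A^+\|_2\le\eps$,
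\[
\|F_{A^g}-F_{A'}\|_2+\|A^g-A'\|_q\le C\|F_A^+\|_2^\alpha
\]
for some $g\in\cG$ and some smooth instanton $A'$. If $A_0$ is rigid, one can take $A'=A_0$ and $\alpha=1$.
\end{thm}
\begin{proof}
By the Chern--Weil energy identity (see \cite{T}), every smooth connection $A$ on $P$ satisfies
\[
c\|F_A^+\|_2^2\le\YM(A)-\YM(A_0)\le C\|F_A^+\|_2^2 .
\]
Hence $A_0$ satisfies $(i)$, and every smooth connection with the same energy is an instanton. Taking $A=A_0+ta$ and letting $t\to0$, we get $Q(a)\ge c\|(d_0a)^+\|_2^2$, so a rigid instanton is strictly stable. Theorem \ref{quant} now applies.
\end{proof}

\noindent
Next, a strictly stable solution lies at the bottom of a potential well in the energy space.

\begin{thm}\label{dyn}
Let $A_0$ be a strictly stable smooth solution of \eqref{ym}. There are $\eps,\delta_0,C>0$ with the following property. Let $A:[0,T)\to\cA$ be continuous in $L^2$, with $\dist(A(0),A_0)<\eps$ and $\YM(A(t))\le\YM(A_0)+\delta$ for all $t$, where $0\le\delta\le\delta_0$. Then, for all $t\in[0,T)$,
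\[
\inf_{g\in\cG}\big(\|F_{A(t)^g}-F_0\|_2+\|A(t)^g-A_0\|_q\big)\le C\delta^{1/2}.
\]
\end{thm}
\begin{proof}
For small $\eps$, Theorem \ref{quant} gives the estimate at every time at which $\dist(A(t),A_0)\le\eps$. If $\delta_0$ is small, the estimate in turn gives $\dist(A(t),A_0)\le\eps/2$. By continuity, the distance never reaches $\eps$.
\end{proof}

\noindent
This applies to the Yang--Mills heat flow, along which the energy decreases. It also applies to the hyperbolic Yang--Mills equation in temporal gauge, which conserves $\|\partial_tA\|_2^2+\YM(A)$. In both cases the estimate holds for the whole lifespan of a smooth solution, and for any $L^2$-continuous weak continuation in $\cA$ satisfying the energy inequality.
\vskip2pt
\noindent
Our last result is the counterpart of White's minimax theorem \cite{W}. If $A_0$ is nondegenerate, then $Q$ is negative definite on $V$. For small $\rho$, the energy therefore has a strict maximum at the center of the disc $A_0+V_\rho$, where $V_\rho=\{v\in V:\,|v|\le\rho\}$. This maximum cannot be lowered by any deformation within an $L^2$-neighborhood:

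\begin{thm}\label{minimax}
Let $A_0$ be a smooth, irreducible, nondegenerate solution of \eqref{ym} with $V\ne\{0\}$. There is $\eps>0$ with the following property. Let $0<\rho\le\eps$, and let $\Gamma:V_\rho\to\cA$ be continuous in $L^2$, with
\[
\dist(\Gamma(v),A_0)\le\eps\ \text{ on }V_\rho,\qquad\Gamma(v)=A_0+v\ \text{ on }\partial V_\rho .
\]
Then $\sup\YM\circ\,\Gamma\ge\YM(A_0)$. The inequality is strict unless some $\Gamma(v)$ is gauge equivalent to $A_0$.
\end{thm}
\begin{proof}
If the assertion fails, then for all $v\in V_\rho$ we have $\YM(\Gamma(v))\le\YM(A_0)$ and, by Lemma \ref{mingauge}, $d(v):=\dist(\Gamma(v),A_0)>0$. Let
\[
\Sigma(v)=\{b=\Gamma(v)^g-A_0:\ g\in\cG,\ \|b\|_2=d(v)\}.
\]
By \eqref{exp} and Lemma \ref{coerc} with $B=A_0$, there is $c_1>0$ such that $|\Pi b|\ge c_1d(v)$ for all $b\in\Sigma(v)$. For small $\eps$, Lemma \ref{slice}$(b)$ gives $|\Pi(b-b')|\le c_1d(v)/2$ for $b,b'\in\Sigma(v)$. Thus
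\begin{equation}\label{acute}
\langle\Pi b,\Pi b'\rangle>0\qquad\text{for all }b,b'\in\Sigma(v).
\end{equation}

If $v_j\to v$ and $b_j\in\Sigma(v_j)$, a subsequence of $(b_j)$ converges in $L^2$ by Corollary \ref{compact}$(a)$. The corresponding gauge transformations are bounded in $W^{1,2}$ by \eqref{dg}, and $d$ is continuous, so the limit belongs to $\Sigma(v)$. Choose $b_v\in\Sigma(v)$ for each $v$. By the above and \eqref{acute}, $v$ has a neighborhood $U_v$ such that $\langle\Pi b_v,\Pi b\rangle>0$ for all $v'\in U_v$ and $b\in\Sigma(v')$. Gluing the vectors $\Pi b_v$ with a partition of unity, we obtain a continuous map $X:V_\rho\to V$ with
\[
\langle X(v),\Pi b\rangle>0\qquad\text{for all }v\in V_\rho,\ b\in\Sigma(v).
\]
In particular $X$ has no zeros.

For $v\in\partial V_\rho$ and $b\in\Sigma(v)$, Lemma \ref{slice}$(b)$ gives $|\Pi b-v|\le\rho/2$, hence $\langle v,\Pi b\rangle>0$. So the segment from $v$ to $X(v)$ avoids the origin, and $X$ has Brouwer degree one on $V_\rho$. This is a contradiction.
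\end{proof}

\section{Final comments and open questions}\label{final}

\noindent
Theorem \ref{main} holds for every compact connected group, for instance $U(r)$, and every invariant inner product. Indeed, a connection splits into independent components along the center and the simple ideals of the Lie algebra, and the energy splits accordingly. The central part is a convex quadratic functional, and Theorem \ref{main} applies to each simple part.
\vskip2pt
\noindent
The exponent $q$ in \eqref{stab} comes from Gehring's lemma and is not explicit. For $n\ge5$ and $\gamma=2$, scaling suggests that the best possible value is $2n/(n-2)$. We have not proved this. Remark \ref{example} shows that it cannot be deduced from a $W^{1,2}$-estimate.
\vskip2pt
\noindent
Finally, the competitors in our results may be singular, but $A_0$ is smooth, and the boundedness of $F_0$ is used in Lemmas \ref{radial} and \ref{coerc}. At a conical singularity the term $\langle F_0,b\wedge b\rangle$ is of Hardy type and is no longer compact. It would be interesting to know which conditions on the tangent cone make Theorem \ref{main} true in that case.

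\end{document}
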